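\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Br}{\operatorname{Br}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Conformal measures and horospheric limit points]{Conformal measures, Bratteli diagrams and horospheric limit points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Tukia's question about the difference between the two horospheric limit sets of a discrete group: it can carry all of the Patterson--Sullivan measure. We also show that the Patterson--Sullivan measures of Fuchsian groups realize every amenable ergodic equivalence relation of type II$_\infty$ or III. The main tool is an embedding of Bratteli diagrams into hyperbolic surfaces.
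\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a non-elementary Fuchsian group acting on the unit disc, with limit set $\Lambda(\Gamma)$ and critical exponent $\delta(\Gamma)$. A point $\xi$ of the circle belongs to the \emph{horospheric limit set} $\Lambda_h(\Gamma)$ when every horodisc at $\xi$ meets the orbit $\Gamma 0$. It belongs to the \emph{big horospheric limit set} $\Lambda_H(\Gamma)$ when some horodisc at $\xi$ contains infinitely many orbit points. The same definitions are used in higher dimensions.

For Lebesgue measure Sullivan proved that the two sets agree up to a null set, and that they form the conservative part of the boundary action, \cite{Su2}. In particular the so-called Garnett points, which lie in the difference, are negligible. For a general conformal measure Tukia showed that the conservative part is described by $\Lambda_H$, and he asked how large $\Lambda_H\setminus\Lambda_h$ can be, \cite{Tu}; see also \cite{Ka}. Parabolic fixed points lie in the difference and may be atoms, so the question concerns measures without atoms, and above all Patterson--Sullivan measures.

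The partial answers known to us all say that the difference is null. Grigorchuk, Kaimanovich and Nagnibeda proved this for subgroups of free groups and the uniform measure, \cite{GKN}. Falk and Matsuzaki proved it for normal subgroups of a Kleinian group of divergence type and the Patterson--Sullivan measure of the ambient group, \cite{FM}. Choi, Gekhtman, Yang and Zheng treated confined subgroups, \cite{CGYZ}. We show that the general statement is false, both for the measure of the group itself and for the measure of an ambient group.

\begin{thm}\label{A}
For every $0<\delta\le 1$ there is a Fuchsian group $\Gamma$ with $\delta(\Gamma)=\delta$ whose limit set carries exactly one $\delta$-conformal probability measure $\mu$, such that $\mu$ has no atoms and is concentrated on the Garnett points. In particular $\mu(\Lambda_H(\Gamma)\setminus\Lambda_h(\Gamma))=1$.
\end{thm}

\begin{thm}\label{B}
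There are a Fuchsian group $\Gamma_0$ of divergence type and a subgroup $\Gamma\subseteq\Gamma_0$ such that the Patterson--Sullivan measure of $\Gamma_0$ is concentrated on $\Lambda_H(\Gamma)\setminus\Lambda_h(\Gamma)$.
\end{thm}

Thus normality cannot be dropped from the theorem of Falk and Matsuzaki. The groups are infinitely generated. Since they act on hyperbolic space of any dimension, the answer is the same in all dimensions.

The boundary action in Theorem \ref{A} is of type II$_\infty$. It is one case of a general fact.

\begin{thm}\label{C}
Let $T$ be an ergodic non-singular automorphism of a non-atomic standard probability space, with no equivalent invariant probability measure, and let $0<\delta\le1$. There is a Fuchsian group $\Gamma$ with $\delta(\Gamma)=\delta$ whose limit set carries exactly one $\delta$-conformal probability measure $\mu$, such that the action of $\Gamma$ on $(\Lambda(\Gamma),\mu)$ is orbit equivalent to $T$.
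\end{thm}

In terms of the horocycle flow this says that the ergodic decomposition of the Burger--Roblin measure is arbitrary; see Corollary \ref{horo}. This contrasts with the rigidity theorems of Sarig for weakly tame surfaces, \cite{Sa}, and of Landesberg for finitely generated Kleinian groups, \cite{La}. The closest precedent we know is due to Dal'Bo, Farre, Landesberg and Minsky, \cite{DFLM}. They construct conservative, locally finite, horocycle invariant measures which are singular with respect to the geodesic flow, and this is also a type II phenomenon. Theorems \ref{A} and \ref{C} add that it occurs for the Patterson--Sullivan measure, at the critical exponent, and that all other types occur as well.

The method comes from Thomsen's study of KMS weights on graph $C^*$-algebras, \cite{Th}. In Section 8 of that paper the conformal measures concentrated on an end of a digraph are identified with conformal measures on a Bratteli diagram. In Section 9 the process is reversed: Bratteli diagrams are glued into a larger graph, and their measures extend to it precisely when a certain series converges. We glue a Bratteli diagram into a hyperbolic surface. The point is that a constant may be added to the potential on each level of the diagram without changing its conformal measures. Large constants make the arrows so long that almost no geodesic runs backwards through them more than finitely many times. Conformal measures on ends of hyperbolic manifolds were introduced by Anderson, Falk and Tukia, \cite{AFT}.

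The contents of the sections are these.
\begin{itemize}
\item Section \ref{recap} fixes terminology and records the case of doubling measures, where the difference is null.
\item Section \ref{graphs} describes the Schottky type groups we use.
\item Section \ref{embed} contains the embedding of Bratteli diagrams.
\item Section \ref{types} derives Theorems \ref{A} and \ref{C}.
\item Section \ref{ambient} proves Theorem \ref{B}.
\end{itemize}

\section{Recap on conformal measures}\label{recap}

We use the metric of curvature $-1$ on the unit disc, with distance $d$. Let $g$ be an orientation preserving isometry and $\xi\in S^1$. Set $z=g^{-1}0$ and $\ell=d(0,z)$, and let $\varphi$ be the angle at $0$ between $z$ and $\xi$. Then
\begin{equation}\label{poisson}
|g'(\xi)|=\frac{1-|z|^2}{|z-\xi|^2}=\frac1{e^{\ell}\sin^2(\varphi/2)+e^{-\ell}\cos^2(\varphi/2)}\ .
\end{equation}
In particular $e^{-\ell}\le|g'|\le e^{\ell}$ on $S^1$. We also use that $1-|z|^2\le4e^{-\ell}$. By \eqref{poisson},
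\begin{itemize}
\item $\xi\in\Lambda_h(\Gamma)$ if and only if $\sup_{\gamma\in\Gamma}|\gamma'(\xi)|=\infty$, and
\item $\xi\in\Lambda_H(\Gamma)$ if and only if for some $c>0$ there are infinitely many $\gamma\in\Gamma$ with $|\gamma'(\xi)|\ge c$.
\end{itemize}
A \emph{Garnett point} is a point where the supremum is finite and not attained. The three sets are $\Gamma$-invariant, and the Garnett points lie in $\Lambda_H(\Gamma)\setminus\Lambda_h(\Gamma)$.

A non-zero finite Borel measure $\mu$ on $\Lambda(\Gamma)$ is \emph{$\beta$-conformal} when
$$
\mu(\gamma B)=\int_B|\gamma'|^\beta\,\mathrm d\mu
$$
for all $\gamma\in\Gamma$ and all Borel sets $B$. Its support is then $\Lambda(\Gamma)$. The critical exponent $\delta(\Gamma)$ is the abscissa of convergence of the Poincar\'e series $\sum_\gamma e^{-\beta d(0,\gamma0)}$, and $\Gamma$ is of \emph{divergence type} when the series diverges at $\delta(\Gamma)$. A \emph{Patterson--Sullivan measure} is a $\delta(\Gamma)$-conformal probability measure. One always exists, and for groups of divergence type it is unique and has no atoms, \cite{Su1}, \cite{Ni}.

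A \emph{Bratteli diagram} $\Br$ is a digraph whose vertexes are divided into finite levels $\Br_0=\{v_0\},\Br_1,\Br_2,\dots$, with finitely many arrows from each level to the next and no other arrows. There are no sinks, and $v_0$ is the only source. We write $s$ and $r$ for source and range. Let $P$ be the compact space of infinite paths $x=(x_n)_{n\geq1}$ from $v_0$, and let $Z(p)$ be the cylinder set of a finite path $p$. Two elements of $P$ are \emph{tail equivalent} when they differ in only finitely many arrows.

A \emph{potential} is a real function $F$ on the arrows, extended additively to finite paths. A non-zero finite measure $\nu$ on $P$ is \emph{$e^{\beta F}$-conformal} when
$$
\nu(Z(p))=e^{-\beta F(p)}\psi_{r(p)}
$$
for some function $\psi$ on the vertexes. Such a $\psi$ is \emph{harmonic}, in the sense that $\psi_v=\sum_{s(e)=v}e^{-\beta F(e)}\psi_{r(e)}$, and every non-zero non-negative harmonic $\psi$ occurs; cf. Section 3 of \cite{Th}. Equivalently, $\nu$ is $e^{\beta F}$-conformal when the map $px\mapsto qx$ multiplies $\nu$ by $e^{\beta(F(p)-F(q))}$ whenever $r(p)=r(q)$.

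The next proposition is Sullivan's density argument. It is not used later, but it shows where a counterexample must be sought.

\begin{prop}\label{doubling}
Let $\mu$ be a finite measure on $S^1$ which is doubling on its support, and assume that the support contains $\Lambda(\Gamma)$. Then $\mu(\Lambda_H(\Gamma)\setminus\Lambda_h(\Gamma))=0$.
\end{prop}
\begin{proof}
Set $A_K=\{\xi:\sup_\gamma|\gamma'(\xi)|\le K\}$. It suffices to show that no $\xi\in A_K\cap\Lambda_H(\Gamma)$ is a density point of $A_K$. There are orbit points $z=\gamma^{-1}0$ with $\rho=1-|z|$ arbitrarily small and $|z-\xi|\le C\sqrt\rho$. The point $z$ is within bounded distance of a geodesic joining two limit points, so there is $\eta\in\Lambda(\Gamma)$ with $|z-\eta|\le C\rho$. By \eqref{poisson} there is $\epsilon>0$, depending only on $K$, such that $|\gamma'|>K$ on $B(\eta,\epsilon\sqrt\rho)$ when $\rho$ is small. This ball misses $A_K$. By the doubling property it takes up a definite part of the measure of $B(\xi,(2C+\epsilon)\sqrt\rho)$.
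\end{proof}

\section{Fuchsian groups from graphs}\label{graphs}

We use the classical Schottky construction, spread over a graph. Let $\mathcal G$ be a countable connected graph with base vertex $v_0$, in which every vertex emits at least two edges. Edges are oriented, and each edge $e$ has a reverse $\bar e\ne e$. A path is \emph{reduced} when no edge is followed by its reverse.

Suppose that every edge has a \emph{direction} $\theta_e\in S^1$ and a \emph{length} $\ell_e=\ell_{\bar e}>0$, and that the lengths of the edges at $v_0$ are bounded away from $0$. Set $z_e=\tanh(\ell_e/2)\theta_e$, so that $d(0,z_e)=\ell_e$. Let $g_e$ be the orientation preserving isometry with
$$
g_e(0)=z_e,\qquad g_e(z_{\bar e})=0 .
$$
Then $g_{\bar e}=g_e^{-1}$. Let $H_e$ be the Euclidean closure of the half-plane of points nearer to $z_e$ than to $0$, and set $I_e=H_e\cap S^1$. The map $g_e$ takes the complement of $H_{\bar e}$ into $H_e$, and $|g_e'|<1$ on $S^1\setminus I_{\bar e}$. We require:
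\begin{equation}\label{disjoint}
H_e\cap H_f=\emptyset\quad\text{when } s(e)=s(f)\text{ and }e\ne f .
\end{equation}

For a path $p=e_1\cdots e_k$ set $g_p=g_{e_1}\cdots g_{e_k}$. When $p$ is reduced, \eqref{disjoint} gives
\begin{equation}\label{pingpong}
g_p(0)\in H_{e_1},\qquad g_p^{-1}(0)\in H_{\bar e_k}.
\end{equation}
For such $p$ we let $\|p\|$ be the supremum of $|g_p'|$ over all arcs $I_f$ for which $pf$ is a reduced path. Then
\begin{equation}\label{norm}
e^{-d(0,g_p0)}\le\|p\|\le1,\qquad \|pq\|\le\|p\|\,\|q\|\ \text{ when $pq$ is reduced}.
\end{equation}

In both of our constructions $\|\omega_1\cdots\omega_k\|\to0$ for every infinite reduced path $\omega$, and we assume this here. The nested arcs $g_{\omega_1\cdots\omega_k}(I_{\omega_{k+1}})$ then shrink to a point $\pi(\omega)$. Let $\Omega$ be the set of infinite reduced paths from $v_0$. We use the notation $Z(p)$ for cylinder sets in $\Omega$ too.

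\begin{lemma}\label{coding}
The elements $g_p$, where $p$ is a closed path at $v_0$, form a Fuchsian group $\Gamma(\mathcal G)$ isomorphic to $\pi_1(\mathcal G,v_0)$. The map $\pi$ is continuous and injective on $\Omega$, and $g_p\pi(\omega)$ is the image under $\pi$ of the reduced form of $p\omega$. If every initial segment of $\omega\in\Omega$ extends to a closed reduced path, then $\pi(\omega)$ is a limit point. If $\mathcal G$ is locally finite and $\Gamma(\mathcal G)$ is non-elementary, then $\pi(\Omega)$ contains the limit set.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{pingpong}, and the second from \eqref{disjoint} and the identity $\pi(e\omega)=g_e\pi(\omega)$. If $p$ is a closed reduced path beginning with $\omega_1\cdots\omega_{k+1}$, then $g_p0$ lies in the half-plane $g_{\omega_1\cdots\omega_k}(H_{\omega_{k+1}})$, and these half-planes shrink to $\pi(\omega)$. When $\mathcal G$ is locally finite, $\pi(\Omega)$ is compact, non-empty and invariant. It therefore contains the limit set.
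\end{proof}

\section{Gluing a Bratteli diagram into a surface}\label{embed}

\begin{thm}\label{main}
Let $\Br$ be a Bratteli diagram with a potential $F$, and let $0<\delta\le1$. There are a Fuchsian group $\Gamma$ with $\delta(\Gamma)=\delta$, a continuous injection $\pi:P\to\Lambda(\Gamma)$ and a continuous function $b:P\to\mathbb R$ with the following properties.
\begin{itemize}
\item[a)] The points $\pi(x)$ and $\pi(y)$ are in the same orbit if and only if $x$ and $y$ are tail equivalent. In that case exactly one $\gamma\in\Gamma$ takes $\pi(x)$ to $\pi(y)$, and
$$
\log|\gamma'(\pi(x))|=\sum_{n}\bigl(F(x_n)-F(y_n)\bigr)+b(y)-b(x).
$$
\item[b)] If $x$ and $y$ differ only in the $n$'th arrow and $n\ge2$, then $|b(x)-b(y)|\le5\cdot8^{-n}$.
\item[c)] For $x\in P$ and $\gamma\in\Gamma$ there is $\gamma_0\in\Gamma$ such that $\gamma_0\pi(x)\in\pi(P)$ and $|\gamma'(\pi(x))|\le|\gamma_0'(\pi(x))|$.
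\item[d)] Let $\beta\ge\delta$. Every $\beta$-conformal measure $\mu$ is concentrated on $\Gamma\pi(P)$. The map $\mu\mapsto e^{-\beta b}(\mu\circ\pi)$ is an affine bijection from the $\beta$-conformal measures on $\Lambda(\Gamma)$ onto the $e^{\beta F}$-conformal measures on $P$.
\end{itemize}
\end{thm}

\subsection{The graph and the directions}

To control the critical exponent we need some auxiliary groups. Consider one vertex with two loops of the same length $\lambda$, the first having the directions $\pm1$ and the second the directions $\pm i$. Condition \eqref{disjoint} holds for $\lambda$ greater than some $\lambda_*$, and at $\lambda_*$ the group is a lattice, uniformizing the square punctured torus. The critical exponent is continuous on $(\lambda_*,\infty)$ by \cite{Ru}, and it tends to $0$ as $\lambda\to\infty$. It tends to $1$ as $\lambda\downarrow\lambda_*$, because the critical exponent is lower semi-continuous under algebraic convergence, \cite{BJ}. We can therefore choose lengths $\lambda_n$ such that the corresponding groups $G_n$ satisfy
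\begin{equation}\label{Gn}
\delta(G_n)<\delta,\qquad \lim_{n\to\infty}\delta(G_n)=\delta .
\end{equation}

The graph $\mathcal G$ contains the vertexes of $\Br$, the arrows of $\Br$, which we call \emph{forward edges}, and their reverses, the \emph{backward edges}. For every $v\in\Br_n$ we add a new vertex $\hat v$, an edge $f_v$ from $v$ to $\hat v$ with its reverse, and the two loops of $G_n$ at $\hat v$.

Set $\epsilon_n=8^{-n-1}$. At a vertex $v\in\Br_n$ the forward edges are given distinct directions at an angle less than $\epsilon_n$ from $1$. The backward edges are given distinct directions at an angle less than $\epsilon_n$ from $-1$, and $f_v$ is given the direction $i$. The direction of $\bar f_v$ is $e^{i\pi/4}$, which lies outside the arcs of the loops.

For each edge $e$ which is not a loop, fix a closed Euclidean disc $U_e$ with center $\theta_e$ and radius at most $1/10$. We take these discs so small that
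\begin{itemize}
\item at every vertex the discs $U_e$ and the half-planes of the loops are pairwise disjoint, and
\item for a forward edge $e$ emitted from $\Br_n$, the arc $U_e\cap S^1$ is within the angle $\epsilon_n$ of $1$.
\end{itemize}
The lengths will be so large that $H_e\subseteq U_e$. Then \eqref{disjoint} holds. By \eqref{poisson} and \eqref{pingpong} there are constants $C_e$ and $C_v$, independent of the lengths still to be chosen, such that
\begin{equation}\label{est}
\|e\|\le C_ee^{-\ell_e},\qquad \|q\|\le C_ve^{-d(0,g_q0)}
\end{equation}
when $e$ is not a loop and $q$ is a reduced word in the loops at $\hat v$. It follows from \eqref{Gn} that $\sum_q\|q\|^\delta$ is bounded by a constant depending only on $v$.

\subsection{The lengths}

By a \emph{symbol of stage $n$} we mean one of the following paths:
\begin{itemize}
\item a forward edge from $\Br_{n-1}$ to $\Br_n$,
\item a backward edge from $\Br_n$ to $\Br_{n-1}$,
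\item a path $f_vq\bar f_v$, where $v\in\Br_{n-1}$ and $q$ is a non-empty reduced word in the loops at $\hat v$.
\end{itemize}
Symbols of the last two kinds terminate in $\Br_{n-1}$.

We give a forward edge $e$ of stage $n$ the length $L_n+F(e)$, and we give $f_v$ the length $L_n$ when $v\in\Br_{n-1}$. The numbers $L_1,L_2,\dots$ are chosen one at a time. Set $D_0=0$, and let $D_n$ be the largest total length of a forward path from $v_0$ to $\Br_n$. For a symbol $u$ of stage $n$ set
$$
w(u)=\|u\|e^{D_{n-1}}.
$$
The number $D_{n-1}$ depends only on $L_1,\dots,L_{n-1}$. By \eqref{norm} and \eqref{est} we can therefore take $L_n$ so large that the lengths of stage $n$ are positive, the inclusions $H_e\subseteq U_e$ hold for them, and $\sum w(u)^\delta\le2^{-n-1}$, where the sum is over the symbols of stage $n$. Then
\begin{equation}\label{half}
\sum_u w(u)^\beta\le\tfrac12\qquad\text{for all }\beta\ge\delta,
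\end{equation}
where the sum is over all symbols.

An element of $\Omega$ either stays in the loops at some $\hat v$ from some point on, or it is an infinite concatenation of symbols. In both cases the norms of its initial segments tend to $0$, so Lemma \ref{coding} applies. Set $\Gamma=\Gamma(\mathcal G)$. A forward path from $v_0$ to $v$ can be closed up by following it with a symbol $f_vq\bar f_v$ and then with its own reverse. Hence
$$
\pi(P)\subseteq\Lambda(\Gamma)\subseteq\pi(\Omega).
$$

A \emph{detour} is a reduced path from $v_0$ which is a concatenation of symbols, the last of which is not a forward edge. When a detour $p$ terminates in $\Br_m$ we set $w(p)=\|p\|e^{D_m}$. This is at most the product of the weights $w(u)$ of its symbols, so \eqref{half} gives
\begin{equation}\label{detours}
\sum_{p}w(p)^\beta\le\sum_{k=1}^\infty 2^{-k}=1\qquad\text{for all }\beta\ge\delta,
\end{equation}
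where the sum is over all detours. This plays the role of the summability condition in Lemma 9.1 of \cite{Th}.

\begin{lemma}\label{exponent}
$\delta(\Gamma)=\delta$.
\end{lemma}
\begin{proof}
Every non-trivial closed reduced path at $v_0$ is a detour. The Poincar\'e series therefore converges at $\delta$, by \eqref{norm} and \eqref{detours}. On the other hand $\Gamma$ contains a conjugate of every $G_n$, so $\delta(\Gamma)\ge\delta$ by \eqref{Gn}.
\end{proof}

For each detour $p$ choose a forward path $p^*$ from $v_0$ to $r(p)$, and set $\gamma_p=g_pg_{p^*}^{-1}\in\Gamma$. If $p\omega\in\Omega$, then $\gamma_p$ takes $g_{p^*}\pi(\omega)$ to $\pi(p\omega)$, and
\begin{equation}\label{gammap}
\bigl|\gamma_p'(g_{p^*}\pi(\omega))\bigr|=\frac{|g_p'(\pi(\omega))|}{|g_{p^*}'(\pi(\omega))|}\le w(p)\le1 .
\end{equation}
Let $B_p$ be the set of points $\pi(px)$, where $x$ is an infinite forward path and $px$ is reduced. Then $\gamma_p^{-1}B_p\subseteq\pi(P)$. The set $\Gamma\pi(P)$ consists of the images of the paths which eventually use only forward edges. Hence
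\begin{equation}\label{partition}
\Gamma\pi(P)=\pi(P)\sqcup\bigsqcup_pB_p .
\end{equation}

\begin{lemma}\label{concentrated}
Let $\beta\ge\delta$. Every $\beta$-conformal measure $\mu$ is concentrated on $\Gamma\pi(P)$.
\end{lemma}
\begin{proof}
Assume that $\mu$ has mass one. By \eqref{gammap}, $\mu(\pi(Z(p)))\le w(p)^\beta$ for every detour $p$. By \eqref{detours} and the Borel--Cantelli lemma, almost every path has only finitely many detours among its initial segments. It remains to exclude the paths which stay in the loops at some $\hat v$.

Fix a reduced path $p$ from $v_0$ whose last edge is $f_v$, and let $q$ be a reduced word in the loops at $\hat v$. The element $g_pg_qg_p^{-1}$ of $\Gamma$ has derivative at most $e^{2d(0,g_p0)}\|q\|$ on the preimage of $\pi(Z(pq))$. The union of the sets $\pi(Z(pq))$ over all $q$ with $k$ letters therefore has measure at most
$$
e^{2\beta d(0,g_p0)}\sum_{|q|=k}\|q\|^\beta ,
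$$
which tends to $0$ as $k\to\infty$. There are only countably many $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $x\in P$ set $\xi_n(x)=\pi(x_{n+1}x_{n+2}\cdots)$ and
$$
b_n(x)=\log|g_{x_n}'(\xi_n(x))|+\ell_{x_n}.
$$
The angle between $\xi_n(x)$ and $\theta_{\bar x_n}$ is within $2\epsilon_n$ of a straight angle. So \eqref{poisson} gives
$$
0\le b_n(x)\le-2\log\cos\epsilon_n\le2\epsilon_n^2 ,
$$
and $b=\sum_{n\geq1} b_n$ is continuous.

a) By Lemma \ref{coding}, two points of $\pi(P)$ are in the same orbit exactly when the paths have a common tail. For forward paths from $v_0$ this is tail equivalence. The stabilizers are trivial, because a path fixed by a non-trivial element of $\pi_1(\mathcal G,v_0)$ is eventually periodic. If $x_k=y_k$ for $k>n$, then $\gamma=g_{y_1\cdots y_n}g_{x_1\cdots x_n}^{-1}$. The formula follows from the chain rule, since the constants $L_k$ cancel.

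b) Let $p=x_1\cdots x_{n-1}$. Then
$$
b(y)-b(x)=b_n(y)-b_n(x)+\log|g_p'(\xi_{n-1}(y))|-\log|g_p'(\xi_{n-1}(x))| .
$$
The points $\xi_{n-1}(x)$ and $\xi_{n-1}(y)$ are at most $2\epsilon_{n-1}$ apart. By \eqref{pingpong} their distance from $g_p^{-1}0$ is at least $1$. Hence \eqref{poisson} gives $|b(y)-b(x)|\le2\epsilon_n^2+4\epsilon_{n-1}\le5\cdot8^{-n}$.

c) If $\gamma\pi(x)\in\pi(P)$, take $\gamma_0=\gamma$. Otherwise $\gamma\pi(x)\in B_p$ for some detour $p$, and $\gamma_0=\gamma_p^{-1}\gamma$ works by \eqref{gammap}.

d) By a), a measure $\mu_0$ on $\pi(P)$ satisfies the conformality relation for all the partial maps of $\pi(P)$ induced by $\Gamma$ if and only if $e^{-\beta b}(\mu_0\circ\pi)$ is $e^{\beta F}$-conformal. By Lemma \ref{concentrated} a $\beta$-conformal measure is determined by its restriction to $\pi(P)$, and this restriction is not zero. So the map in d) is well-defined and injective.

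Conversely, let $\mu_0$ be a measure on $\pi(P)$ of the kind just described. Extend it, using \eqref{partition}, by setting
$$
\mu(B)=\int_{\gamma_p^{-1}B}|\gamma_p'|^\beta\,\mathrm d\mu_0\qquad\text{for } B\subseteq B_p .
$$
If $\gamma$ takes a subset of $B_p$ into $B_q$, then $\gamma_q^{-1}\gamma\gamma_p$ takes a subset of $\pi(P)$ into $\pi(P)$. The same holds for the piece $\pi(P)$, with the identity in place of $\gamma_p$ or $\gamma_q$. The chain rule therefore shows that $\mu$ satisfies the conformality relation. By \eqref{gammap} and \eqref{detours} its mass is at most $2\mu_0(\pi(P))$. \qed

\begin{remark}
Part d) holds for all $\beta\ge\delta$ at once, so phase transitions of Bratteli diagrams are inherited by Fuchsian groups. For instance, for any $\alpha>\delta$ the first example in Section 8.5 of \cite{Th} yields a group with one ergodic $\beta$-conformal probability measure when $\delta\le\beta\le\alpha$, and two when $\beta>\alpha$.
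\end{remark}

\section{Garnett points and types}\label{types}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Br$ have one vertex on each level and two arrows from $\Br_{n-1}$ to $\Br_n$: a \emph{light} arrow with potential $0$ and a \emph{heavy} arrow with potential $2^{-n}$. The only $e^{\delta F}$-conformal probability measure $\nu$ is the product measure which gives the two arrows probabilities proportional to $1$ and $e^{-\delta2^{-n}}$. It has no atoms, and almost every path contains infinitely many heavy arrows.

Let $\Gamma$ be the group from Theorem \ref{main}. By d) it has a unique $\delta$-conformal probability measure $\mu$, and $\mu$ has no atoms. Also by d), it suffices to show that $\pi(x)$ is a Garnett point when $x$ contains infinitely many heavy arrows.

By a) and c),
$$
\sup_\gamma|\gamma'(\pi(x))|\le\exp\bigl(1+2\sup|b|\bigr)<\infty .
$$
Suppose that the supremum is attained. By c) it is then attained by an element taking $\pi(x)$ to $\pi(y)$ for some $y$ tail equivalent to $x$. Choose $n\ge2$ such that $y_n$ is heavy, and replace $y_n$ by the light arrow. By a) and b) this increases the logarithm of the derivative by at least $2^{-n}-5\cdot8^{-n}>0$, a contradiction.
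\end{proof}

For Theorem \ref{C} we use a theorem of Dooley and Hamachi, \cite{DH}. It says that an ergodic non-singular automorphism of type III is orbit equivalent to tail equivalence on the path space $P$ of a Bratteli diagram, equipped with a \emph{Markov measure} $\nu$. This means that $\nu(Z(e_1\cdots e_n))=\prod_kQ(e_k)$, where the numbers $Q(e)>0$ add up to one over the arrows emitted from each vertex. Such a measure is $e^{\delta F}$-conformal for $F=-\delta^{-1}\log Q$.

The following lemma lets us make the conformal measure unique. It rests on the convergence of Martin kernels, as in Section 4.1 of \cite{Th}.

\begin{lemma}\label{unique}
Let $\nu$ be a Markov measure which is ergodic for tail equivalence. There is a Bratteli diagram $\Br'$ with a potential $F'$, whose path space is identified with a subset $P'\subseteq P$ of positive measure in a way which respects tail equivalence, such that $\nu|_{P'}$ is the only $e^{\delta F'}$-conformal measure up to scalars.
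\end{lemma}
\begin{proof}
Let $A(v,w)$ be the sum of $e^{-\delta F(p)}$ over the paths $p$ from $v$ to $w$, and set $K(v,w)=A(v,w)/A(v_0,w)$. For $m$ beyond the level of $v$, the conditional probability that $x$ passes through $v$, given $x_{m+1},x_{m+2},\dots$, is $A(v_0,v)K(v,r(x_m))$. By ergodicity and the reverse martingale theorem, $K(v,r(x_m))\to1$ almost surely.

We can therefore choose $0=n_0<n_1<n_2<\cdots$ such that the sets
$$
V_k=\left\{w\in\Br_{n_k}:\ |K(v,w)-1|\le2^{-k}\ \ \forall v\in\Br_{n_{k-1}}\right\}
$$
satisfy $\nu\{x:r(x_{n_k})\notin V_k\}\le2^{-k-1}$ for $k\ge1$. Set $V_0=\{v_0\}$. Let $\Br'$ have the levels $V_k$. Its arrows are the paths in $\Br$ from $V_{k-1}$ to $V_k$, and $F'$ is given by $F$. Every vertex of $V_{k-1}$ is joined to every vertex of $V_k$, so $\Br'$ is a Bratteli diagram. Its path space $P'$ has measure at least $1/2$, and $\nu|_{P'}$ is $e^{\delta F'}$-conformal.

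Let $\psi$ be a non-zero non-negative harmonic vector for $\Br'$. For $v\in V_{k-1}$,
$$
\psi_v=\sum_{w\in V_k}K(v,w)A(v_0,w)\psi_w .
$$
So on $V_{k-1}$ the vector $\psi$ is a positive constant up to a factor in $[1-2^{-k},1+2^{-k}]$. For two such vectors, the largest and smallest values of their ratio on $V_{k-1}$ have a quotient which tends to $1$ as $k\to\infty$. By harmonicity, bounds for the ratio on $V_{k-1}$ hold on all earlier levels too. The ratio is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A unique conformal probability measure is ergodic, since its restriction to an invariant set is conformal. Assume first that $T$ is of type III. Apply the theorem of Dooley and Hamachi, then Lemma \ref{unique}, and then Theorem \ref{main} with $\Br'$ and $F'$. The resulting group has a unique $\delta$-conformal probability measure. By a) and d), its orbit relation restricted to $\pi(P')$ is isomorphic to the orbit relation of $T$ restricted to a set of positive measure. An ergodic relation of type III is isomorphic to each of its restrictions to sets of positive measure. Hence the two relations are isomorphic.

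If $T$ is of type II$_\infty$, take the group from the proof of Theorem \ref{A}. The measure $\nu$ there is equivalent to the uniform product measure, which is invariant under tail equivalence. So the orbit relation of $\Gamma$ is hyperfinite and of type II. It is of type II$_\infty$ because a non-elementary group preserves no probability measure on the circle. All ergodic hyperfinite relations of type II$_\infty$ are isomorphic, cf. \cite{Kr}.
\end{proof}

The space of horocycles in the disc is $S^1\times\mathbb R$, with the action
$$
\gamma(\xi,t)=\left(\gamma\xi,\ t-\log|\gamma'(\xi)|\right).
$$
This action preserves $\mathrm d\mu\, e^{\delta t}\mathrm dt$ when $\mu$ is a Patterson--Sullivan measure. The corresponding horocycle invariant measure on the unit tangent bundle of the quotient surface is the \emph{Burger--Roblin measure}. The geodesic flow acts by translation in $t$, and it permutes the ergodic components of this measure.

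\begin{cor}\label{horo}
For every ergodic non-singular flow $W$ on a standard probability space there is a hyperbolic surface with a unique Patterson--Sullivan measure such that the action of the geodesic flow on the ergodic components of the Burger--Roblin measure is isomorphic to $W$.
\end{cor}
\begin{proof}
Up to a linear change of time which depends only on $\delta$, the action in question is the associated flow of the action of $\Gamma$ on $(\Lambda(\Gamma),\mu)$. The associated flow is an invariant of orbit equivalence, and every ergodic flow is associated to some automorphism of type II$_\infty$ or III, \cite{Kr}. Apply Theorem \ref{C}.
\end{proof}

\section{Subgroups of groups of divergence type}\label{ambient}

In this section the conformal measure is given in advance by an ambient group. We place pairs of parallel arrows, like those in the proof of Theorem \ref{A}, along almost every path in a covering graph.

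\subsection{The ambient group}

Consider the graph with one vertex and the loops $c_1,c_2$ and $a_n,b_n$ for $n\ge1$. We call these loops and their reverses \emph{letters}. The directions are
$$
\theta_{c_1}=1,\quad\theta_{c_2}=e^{i\pi/4},\quad\theta_{a_n}=ie^{i2^{-n}},\quad\theta_{b_n}=ie^{i(2^{-n}+8^{-n})},\quad\theta_{\bar e}=-\theta_e .
$$
Let $t_e=t_{\bar e}\in(0,1)$ be half the distance from $\theta_e$ to the set of other directions. We take the lengths so large that $H_e$ lies within $t_e/10$ of $\theta_e$. Then
\begin{equation}\label{sep}
|z-\xi|\ge\tfrac9{10}|\theta_e-\theta_f|\ge\max\{t_e,t_f\}\qquad\text{for } z\in H_e,\ \xi\in I_f,\ e\ne f .
\end{equation}
Set $\kappa_e=4\|e\|/t_e^2$, so that $\|e\|\le\kappa_e\le16e^{-\ell_e}t_e^{-4}$. First choose the lengths of $c_1$ and $c_2$ so that the last bound is at most $1/2$. Let $\delta_1>0$ be the critical exponent of the group these two letters generate. Then choose $\ell_{a_n}=\ell_{b_n}$ so large that
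\begin{equation}\label{kappa}
\kappa_e\le\tfrac12\ \text{ for all }e,\qquad\sum_e\kappa_e^{\delta_1/2}<\infty .
\end{equation}
Let $\Gamma_0$ be the resulting group, and set $\delta=\delta(\Gamma_0)\ge\delta_1$. If $pf$ is a reduced word and $z=g_p^{-1}0$, then \eqref{poisson}, \eqref{pingpong} and \eqref{sep} give
\begin{equation}\label{twosided}
|g_p'|\ge\frac{1-|z|^2}{4}\ \text{ on }S^1,\qquad|g_p'|\le\frac{1-|z|^2}{t_f^2}\ \text{ on }I_f .
\end{equation}

The next lemma is the usual pressure argument for infinite conformal systems, cf. \cite{MU}.

\begin{lemma}
$\Gamma_0$ is of divergence type.
\end{lemma}
\begin{proof}
Let $S_k(\beta)$ be the sum of $\|p\|^\beta$ over the reduced words with $k$ letters. It is sub-multiplicative in $k$, and by \eqref{kappa} it is finite and continuous for $\beta\ge\delta_1/2$. It follows from \eqref{twosided} that $\|pf\|\le e^{-d(0,g_p0)}\kappa_f$. If the Poincar\'e series converged at $\delta$, we would therefore have $S_k(\delta)<1$ for some $k$. Then $S_k(\beta)<1$ for some $\beta<\delta$, and so $\sum_jS_j(\beta)<\infty$. By \eqref{norm} the Poincar\'e series would converge at $\beta$, which is impossible.
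\end{proof}

Let $\mu$ be the Patterson--Sullivan measure of $\Gamma_0$. The arcs $I_e$ accumulate only at $\pm i$, so $\pi(\Omega)\cup\Gamma_0\{\pm i\}$ is closed and invariant, and it contains the limit set. Since $\mu$ has no atoms, $m=\mu\circ\pi$ is a probability measure on $\Omega$. Every cylinder set has positive measure because $\mu$ has full support, and $m(Z(f))\le\|f\|^\delta$ for every letter $f$.

\begin{lemma}\label{conditional}
There is a constant $C$ such that
$$
\frac{m(Z(pq))}{m(Z(p))}\ge C^{-1}m(Z(q)),\qquad\frac{m(Z(pf))}{m(Z(p))}\le C\kappa_f^\delta
$$
whenever $pq$ and $pf$ are reduced words and $f$ is a letter.
\end{lemma}
\begin{proof}
Let $f$ be the first letter of $q$ and $z=g_p^{-1}0$. By conformality and \eqref{twosided},
$$
4^{-\delta}m(Z(q))\le\frac{m(Z(pq))}{(1-|z|^2)^\delta}\le t_f^{-2\delta}m(Z(q)).
$$
When $q=f$ the right hand side is at most $\kappa_f^\delta$. Sum over the letters $f$ which may follow $p$. These include $c_1$ or $c_2$, so $m(Z(p))/(1-|z|^2)^\delta$ lies between two positive constants. Both estimates follow.
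\end{proof}

Any reduced word can be continued by $c_2c_1a_n$ or by $\bar c_2c_1a_n$. The first estimate therefore shows that almost every $\omega\in\Omega$ contains $c_1a_n$ infinitely often, for every $n$. Fix $n_0$ such that
\begin{equation}\label{n0}
C\sum_{n\ge n_0}\left(\kappa_{\bar a_n}^\delta+\kappa_{\bar b_n}^\delta\right)\le\tfrac12 .
\end{equation}

\subsection{The subgroup}

Let $\omega$ be a finite or infinite reduced word. Its \emph{special position of stage $n_0$} is the first position $k$ where $\omega_{k-1}=c_1$ and $\omega_k\in\{a_{n_0},b_{n_0}\}$. For $n>n_0$, the special position of stage $n$ is the first position $k$ after that of stage $n-1$ where $\omega_{k-1}=c_1$ and $\omega_k\in\{a_n,b_n\}$. These positions need not exist.

Call $\omega$ \emph{admissible} when, for every $n$, the letter in the special position of stage $n$ is not followed by $\bar a_n$ or $\bar b_n$. A \emph{swap} interchanges $a_n$ and $b_n$ in the special position of stage $n$. It takes admissible words to admissible words with the same special positions.

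Let $\mathcal T$ be the graph whose vertexes are the classes $[p]$ of finite admissible words modulo swaps. When $pe$ is admissible there is one edge labelled $e$ from $[p]$ to $[pe]$, with reverse labelled $\bar e$. Then $\mathcal T$ is a rooted tree in which some edges have been doubled. The two edges of a doubled pair are labelled $a_n$ and $b_n$, where $n$ is the stage of the pair.

Every vertex of $\mathcal T$ emits exactly one edge with each label. So words may be identified with paths from the root, and reduced words with reduced paths. The admissible words are the paths which always move away from the root. Set
$$
\Gamma=\{g_p:\ p\text{ is a closed path at the root of }\mathcal T\}\subseteq\Gamma_0 .
$$
Let $\Omega_0$ be the set of infinite admissible words with infinitely many special positions.

\begin{lemma}\label{full}
$\mu(\Gamma\pi(\Omega_0))=1$.
\end{lemma}
\begin{proof}
Say that a path in $\mathcal T$ \emph{turns} when a step away from the root is followed by a step towards the root. A reduced path can only turn by crossing a doubled pair and returning at once along the other edge of the pair.

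After a turn, and also from the start, the path makes finitely many steps towards the root, possibly none. It then moves away from the root until the next turn. While it moves away it crosses at most one doubled pair of each stage. By Lemma \ref{conditional} and \eqref{n0}, the conditional probability of another turn is therefore at most $1/2$. Hence almost every $\omega$ turns only finitely often.

Such an $\omega$ eventually moves away from the root, so its path eventually coincides with that of an admissible word $\omega^*$. Thus $\pi(\omega)\in\Gamma\pi(\omega^*)$. Almost surely every $c_1a_n$ occurs infinitely often in $\omega$, and then $\omega^*\in\Omega_0$.
\end{proof}

\begin{lemma}\label{bounded}
$\pi(\Omega_0)\subseteq\Lambda_H(\Gamma)\setminus\Lambda_h(\Gamma)$.
\end{lemma}
\begin{proof}
Let $\omega\in\Omega_0$ and $\xi=\pi(\omega)$. Since $\omega$ is not eventually periodic, the map $\gamma\mapsto\pi^{-1}(\gamma\xi)$ is a bijection from $\Gamma$ onto the set of reduced paths $\omega'$ from the root of $\mathcal T$ which eventually coincide with $\omega$. Write $\Delta(\omega')=|\gamma'(\xi)|$. If $\omega=p\alpha$ and $\omega'=p'\alpha$, where $p$ and $p'$ terminate at the same vertex, then
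$$
\Delta(\omega')=\frac{|g_{p'}'(\pi(\alpha))|}{|g_p'(\pi(\alpha))|}.
$$

Consider first the effect of a swap of stage $n$, which changes an admissible word $qa_n\alpha$ into $qb_n\alpha$. Set $\zeta=\pi(\alpha)$. By \eqref{poisson}, and because $\ell_{a_n}=\ell_{b_n}$,
$$
\frac{\Delta(qa_n\alpha)}{\Delta(qb_n\alpha)}
=\frac{|g_q^{-1}0-g_{b_n}\zeta|^2}{|g_q^{-1}0-g_{a_n}\zeta|^2}\cdot\frac{|z_{\bar b_n}-\zeta|^2}{|z_{\bar a_n}-\zeta|^2}.
$$
The points $g_{a_n}\zeta$ and $g_{b_n}\zeta$ are $O(8^{-n})$ apart. Their distance from $g_q^{-1}0\in H_{\bar c_1}$ is bounded below. The points $z_{\bar a_n}$ and $z_{\bar b_n}$ are at most $8^{-n}$ apart. Since $\alpha$ does not begin with $\bar a_n$ or $\bar b_n$, \eqref{sep} shows that their distance from $\zeta$ is at least a constant times $2^{-n}$. So a swap of stage $n$ changes $\log\Delta$ by $O(4^{-n})$, with an absolute constant.

Single swaps of $\omega$ thus give infinitely many $\gamma\in\Gamma$ with $|\gamma'(\xi)|\ge1/2$, and $\xi\in\Lambda_H(\Gamma)$. Furthermore, $\Delta$ is bounded on the words obtained from $\omega$ by finitely many swaps.

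Now let $\omega'$ be arbitrary. It visits only finitely many vertexes more than once, each of them finitely often. If there is such a vertex, take the first one and write $\omega'=qu\alpha$, where $u$ is the closed path between the first and the last visit to it. The vertex preceding the first visit, if there is one, is visited only once. Hence $q\alpha$ is reduced. Let $f$ be the first letter of $u$ and set $\zeta=\pi(\alpha)$. By \eqref{norm} and \eqref{twosided},
$$
\frac{\Delta(qu\alpha)}{\Delta(q\alpha)}=\frac{|g_q'(g_u\zeta)|}{|g_q'(\zeta)|}\,|g_u'(\zeta)|\le\frac4{t_f^2}\|f\|=\kappa_f<1 .
$$
So erasing $u$ increases $\Delta$. After finitely many erasures we reach a path without repeated vertexes which eventually coincides with $\omega$. Since $\mathcal T$ is a tree with doubled edges, this path differs from $\omega$ by finitely many swaps. It follows that $\Delta$ is bounded, which means that $\xi\notin\Lambda_h(\Gamma)$.
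\end{proof}

The set $\Lambda_H(\Gamma)\setminus\Lambda_h(\Gamma)$ is $\Gamma$-invariant, so Theorem \ref{B} follows from Lemmas \ref{full} and \ref{bounded}. \qed

\end{document}
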